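\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ent}{\mathbb{H}}
\DeclareMathOperator{\num}{num}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\ML}{ML}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}

\title{On large common divisors and lonely runners}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 11A05; Secondary 11B30, 11J71}
\keywords{Greatest common divisor, inverse theorem, lonely runner problem}

\begin{document}

\begin{abstract}
A \emph{box} is a set of the form $\{Ns/t : s\le S,\ t\le T\}$. Any two integers $a,b$ in a box satisfy $\gcd(a,b)\ge a/(ST)$. We prove a converse with essentially optimal exponents: if many pairs from two sets have a large common divisor, then many of these pairs come from a single pair of boxes. This determines the structure of the sets in the model problem of Koukoulopoulos and Maynard. As an application, we show that if $n$ speeds have loneliness at most $9/(16n)$, then most of them lie in one dilate of $\{1,\ldots,O(n)\}$.
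\end{abstract}

\maketitle

\section{Introduction}

Sets of integers in which many pairs have a large common divisor are central to the proof of the Duffin--Schaeffer conjecture by Koukoulopoulos and Maynard \cite{km}, and to the later work \cite{abh,gw,kmy}. The difficulty is isolated in \cite{km} as a \emph{model problem}. Suppose that $A\subset[X,2X]$ consists of $\asymp X/D$ integers, and that $\gcd(a,b)\ge D$ for a positive proportion of the pairs $a,b\in A$. Must some integer $d\gg D$ divide a positive proportion of the elements of $A$?

An example of Chow, given in \cite{km}, shows that the answer is no. Here is an example of the same kind. Let $S\ge T$ be large, let $N=T!$, and take the numbers $Ns/t$ with coprime $s\in[S,\sqrt2S]$ and $t\in[T/\sqrt2,T]$. The hypotheses hold with $X=NS/T$ and $D\asymp N/T^2$. If $d$ were as required and $N/d=\alpha/\beta$ in lowest terms, then $\beta$ would divide a positive proportion of the $s$, and $\alpha$ would be divisible by a positive proportion of the $t$. So $\alpha\ll T^2$ would have $\gg T$ divisors, which is impossible.

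Green and Walker \cite{gw} showed that the natural bound on the size of such sets nevertheless holds. If $A\subset[X,2X]$, $B\subset[Y,2Y]$, and $\gcd(a,b)\ge D$ for $\delta|A||B|$ pairs, then
\begin{equation}\label{eq:gw}
 |A||B|\ll_\varepsilon \delta^{-2-\varepsilon}XY/D^2 .
\end{equation}
To our knowledge, the structural question behind the model problem has been left open: what do these sets look like? We show that the construction above is the only source of examples.

Let $\num(x)$ and $\den(x)$ be the numerator and denominator of a positive rational $x$ in lowest terms. Given $H_1,H_2\ge1$, we call a pair $(a,b)$ \emph{close} if
\[
 \num(a/b)\le H_1\quad\text{and}\quad \den(a/b)\le H_2 .
\]
For integers this says that $\gcd(a,b)\ge\max(a/H_1,b/H_2)$. For a positive rational $N$ and real $S,T>0$, we define the \emph{box}
\[
 Q(N;S,T)=\{Ns/t : s,t\in\mathbb N,\ s\le S,\ t\le T\}.
\]
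Two boxes $Q_1=Q(N;S_1,T_1)$ and $Q_2=Q(N;S_2,T_2)$ with the same $N$ are \emph{admissible} if $S_1T_2\le H_1$ and $S_2T_1\le H_2$. In that case every pair in $Q_1\times Q_2$ is close. Our main theorem is a converse to this observation.

\begin{theorem}\label{thm:main}
For every $0<\varepsilon\le1$ there is a $c>0$ with the following property. Let $A$ and $B$ be finite sets of positive rationals, let $E\subset A\times B$ consist of $\delta|A||B|>0$ close pairs, and put $M=\delta^{2+\varepsilon}|A||B|$. Then there are admissible boxes $Q_1,Q_2$ such that
\begin{equation}\label{eq:main}
 |E\cap(Q_1\times Q_2)|\ge cM\left(\frac{M}{H_1H_2}\right)^{\varepsilon}.
\end{equation}
\end{theorem}

The left side of \eqref{eq:main} is at most $H_1H_2$, so the theorem contains \eqref{eq:gw}. It also applies to sets which fall short of equality in \eqref{eq:gw} by a large factor, and then loses only an arbitrarily small power of that factor. The exponent $2$ cannot be lowered. To see this, let $H_1=H_2=H$ and let $A=B$ be the union of $1/\delta$ dilates of $\{1,\ldots,H\}$ by distinct large primes.

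The model problem now has the following answer.

\begin{corollary}\label{cor:model}
Let $0<\delta,\eta\le1$, and let $A\subset[X,2X]$ be a set of at least $\eta X/D$ integers with $\gcd(a,b)\ge D$ for at least $\delta|A|^2$ pairs. Then for every $\varepsilon>0$ some box $Q(N;S,T)$ with $ST\le 2X/D$ contains $\gg_\varepsilon\delta^{2+\varepsilon}\eta^{\varepsilon}|A|$ elements of $A$. Any two of these elements have greatest common divisor at least $D/2$.
\end{corollary}

\begin{proof}
We may assume $\varepsilon\le1$. Apply Theorem \ref{thm:main} with $\varepsilon/4$ in place of $\varepsilon$, with $B=A$, and with $H_1=H_2=H=2X/D$. Since $M/H^2\ge\delta^3\eta^2/4$, the set $Q_1\times Q_2$ contains $\gg\delta^{2+\varepsilon}\eta^\varepsilon|A|^2$ pairs from $A\times A$. So each of the two boxes contains enough elements of $A$. As $S_1T_1\cdot S_2T_2\le H^2$, one of them has $S_iT_i\le H$. For $a,b\in A$ in this box we have $\gcd(a,b)\ge a/H\ge D/2$.
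\end{proof}

Our application concerns the \emph{loneliness}
\[
 \ML(V)=\max_{t\in\mathbb R}\min_{v\in V}\norm{tv}
\]
of a set $V$ of $n$ positive integers, called speeds. Here $\norm{\cdot}$ is the distance to $\mathbb Z$. The lonely runner conjecture of Wills \cite{wills} and Cusick \cite{cusick} predicts that $\ML(V)\ge1/(n+1)$, and the union bound gives $1/(2n)$. Tao \cite{tao} and Bedert \cite{bedert} improved this by lower order terms, the latter by $n^{-5/3-o(1)}$. Speeds of size $O(n)$ are treated as a special case in \cite{tao}. We show that any set $V$ which comes within a factor $9/8$ of the union bound belongs essentially to this special case.

\begin{theorem}\label{thm:runner}
For every $\eta>0$ there is a $C\in\mathbb N$ with the following property. Let $V$ be a set of $n\ge C$ positive integers with $\ML(V)\le 9/(16n)$. Then there is a $g\in\mathbb N$ such that the set $W=V\cap\{g,2g,\ldots,Cng\}$ satisfies
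\[
 \min_{v\in W}\norm{tv}\le\ML(V)
\]
for all $t\in[0,1]$ outside a set of measure at most $\eta$. In particular, $|W|\ge\frac89(1-\eta)n$.
\end{theorem}

Theorem \ref{thm:runner} does not by itself improve the general lower bound for $\ML(V)$, since we do not settle the case of speeds of linear size.

\section{Proof of Theorem \ref{thm:main}}

Splitting $A$ and $B$ according to $p$-adic valuations, while keeping track of a measure of quality, is the method of \cite{km}. The use of an extremal configuration and the concentration estimate \eqref{eq:conc} follow \cite{gw}. The quality used there may be optimized by tiny subsets. We therefore give $H_1H_2$ only a small weight. This keeps the subsets large but weakens the concentration, and an entropy argument makes up the loss.

Put $q=2+\varepsilon$ and $r=1-1/q>1/2$. Fix $\rho<1$ and $\kappa>0$ such that $\omega=2r\rho$ satisfies $(1-\kappa)\omega>1$. Implied constants depend only on $\varepsilon$ unless we indicate otherwise. We write $h(x)=\num(x)\den(x)$, and $\ent$ denotes Shannon entropy.

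A \emph{system} is a tuple $(A,B,E,H_1,H_2)$ as in the theorem. To it we attach the numbers
\[
 M=\frac{|E|^q}{(|A||B|)^{q-1}},\qquad H=H_1H_2,\qquad \Gamma=\max|E\cap(Q_1\times Q_2)|,
\]
where the maximum is over admissible boxes. Note that $\Gamma\le H$. Probabilities always refer to a uniformly random pair $(a,b)\in E$.

Let $\mathcal P$ be a finite set of primes, and put $x_{\mathcal P}=\prod_{p\in\mathcal P}p^{v_p(x)}$. Let $\alpha_\sigma$ be the proportion of $a\in A$ with $a_{\mathcal P}=\sigma$, let $\beta_\tau$ be the proportion of $b\in B$ with $b_{\mathcal P}=\tau$, and let $\nu_{\sigma\tau}$ be the proportion of pairs in $E$ with both properties. If $\nu_{\sigma\tau}>0$, we form a \emph{derived system} as follows. We keep only these elements and pairs, divide the elements by $\sigma$ and $\tau$ respectively, and divide $H_1$ and $H_2$ by $\num(\sigma/\tau)$ and $\den(\sigma/\tau)$. Its parameters satisfy
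\begin{equation}\label{eq:derived}
 \nu_{\sigma\tau}=(M'/M)^{1/q}(\alpha_\sigma\beta_\tau)^r,\qquad H'=H/h(\sigma/\tau),\qquad \Gamma'\le\Gamma .
\end{equation}
For the last inequality, replace admissible boxes $Q(N;S_1,T_1)$ and $Q(N;S_2,T_2)$ of the derived system by
\[
 Q\bigl(\tau N;\num(\sigma/\tau)S_1,\den(\sigma/\tau)T_1\bigr)\quad\text{and}\quad Q(\tau N;S_2,T_2).
\]
A system has finitely many derived systems, and deriving twice gives a derived system of the original one.

Let $0<\theta\le1$. We call a system \emph{maximal} if none of its derived systems has a larger value of $M/H^\theta$. For a maximal system we always have
\begin{equation}\label{eq:maximal}
 M'/M\le h(\sigma/\tau)^{-\theta}.
\end{equation}

We first remove the small primes. Let $P\ge2$. We claim that every system, with parameters $M_0,H_0,\Gamma_0$ say, has a maximal derived system in which $v_p$ vanishes on $A\cup B$ for all $p\le P$, and for which
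\begin{equation}\label{eq:quality}
 M/H^\theta\gg_{\theta,P}M_0/H_0^\theta .
\end{equation}
Pass to a derived system maximizing $M/H^\theta$. Take $\mathcal P=\{p\le P\}$, and let $\mu$ be the largest of the resulting ratios $M'/M$. By \eqref{eq:derived} and \eqref{eq:maximal},
\[
 1\le\mu^{1/(2q)}\sum_{\sigma,\tau}h(\sigma/\tau)^{-\theta/(2q)}\sqrt{\alpha_\sigma\beta_\tau}
 \le\mu^{1/(2q)}\prod_{p\le P}\sum_{d\in\mathbb Z}p^{-|d|\theta/(2q)},
\]
where we used the Cauchy--Schwarz inequality for each fixed value of $\sigma/\tau$. Hence $\mu\gg_{\theta,P}1$. We pass to a derived system attaining $\mu$ and maximize $M/H^\theta$ once more. This proves the claim. From now on we work with such a system, with $P$ sufficiently large in terms of $\varepsilon$ and $\theta$.

\medskip
Fix a prime $p>P$, take $\mathcal P=\{p\}$, and index $\alpha,\beta,\nu$ by the exponents of $p$. With the small number $\lambda=p^{-\theta/q}$, we have
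\[
 \nu_{ij}\le\lambda^{|i-j|}(\alpha_i\beta_j)^r .
\]
By Cauchy--Schwarz on each diagonal, the terms with $i\ne j$ sum to $O(\lambda)$, and those with $i=j$ sum to at most $\max_i(\alpha_i\beta_i)^{r-1/2}$. So there is a $k=k_p$ for which $\gamma=\max(1-\alpha_k,1-\beta_k)$ is $O(\lambda)$. Put $\pi_p=1-\nu_{kk}$. Then $\pi_p\ge1-(1-\gamma)^r\ge\gamma/2$. For $\rho\le s\le1$ we have $2rs>1$, and therefore
\begin{equation}\label{eq:both}
 \sum_{i\ne k,\ j\ne k}\nu_{ij}^{\,s}
 \le\sum_{d\in\mathbb Z}\lambda^{s|d|}\Bigl(\sum_{i\ne k,\ i+d\ne k}\sqrt{\alpha_i\beta_{i+d}}\Bigr)^{2rs}
 \ll\gamma^{2rs}\ll\pi_p^{2rs}.
\end{equation}
The terms $\nu_{ij}$ in which exactly one index equals $k$ sum to $O(\lambda\gamma^r)$. Thus $\gamma/2\le\pi_p\ll\lambda\gamma^r+\gamma^{2r}$. Since $\gamma$ is small and $2r>1$, this forces $\gamma\ll\lambda^q$, and so
\begin{equation}\label{eq:conc}
 \pi_p\ll p^{-\theta}.
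\end{equation}
For primes with $v_p=0$ on $A\cup B$, in particular for $p\le P$, we take $k_p=\pi_p=0$.

Next we find the common centre $N$ of the boxes. Let $Z_p$ be the random variable which equals $(v_p(a),v_p(b))$ if both entries differ from $k_p$, and equals a dummy symbol otherwise. We have $x\log(1/x)\ll x^\rho$ and $(1-x)\log(1/(1-x))\le x$ on $(0,1)$, so \eqref{eq:both} gives
\begin{equation}\label{eq:entZ}
 \ent(Z_p)\ll\pi_p^\omega .
\end{equation}
The median $m_p$ of the three numbers $k_p,v_p(a),v_p(b)$ is a function of $Z_p$. Hence the random rational $\prod_pp^{m_p}$ has entropy $O(\Pi)$, where
\[
 \Pi=\sum_p\pi_p^\omega .
\]
It therefore takes one value $N$ on a set $E^*\subset E$ with $|E^*|\ge e^{-O(\Pi)}|E|$. For $(a,b)\in E^*$ and every prime $p$, the number $v_p(N)$ lies between $v_p(a)$ and $v_p(b)$. Consequently
\[
 \num(a/b)=\num(a/N)\den(b/N),\qquad \den(a/b)=\den(a/N)\num(b/N).
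\]
Define points of $\mathbb R^2$ by
\[
 x(a)=\bigl(\num(a/N),\den(a/N)\bigr),\qquad y(b)=\left(\frac{H_1}{\den(b/N)},\frac{H_2}{\num(b/N)}\right).
\]
Then $x(a)\le y(b)$ in both coordinates for all $(a,b)\in E^*$. For fixed $z=(z_1,z_2)$ with positive entries, the pairs with $x(a)\le z\le y(b)$ lie in the product of the admissible boxes $Q(N;z_1,z_2)$ and $Q(N;H_2/z_2,H_1/z_1)$. So $E^*$ contains at most $\Gamma$ such pairs.

To deduce a bound for $|E^*|$, call a set $F\subset A\times B$ \emph{$C$-thin} if $|F\cap(X\times Y)|\le C(|X||Y|)^r$ for all $X\subset A$ and $Y\subset B$. A set of at most $\Gamma$ pairs is $\Gamma^{1/q}$-thin. Suppose that two real functions satisfy $f(a)\le g(b)$ on $F$, and that for each real $z$ the pairs of $F$ with $f(a)\le z\le g(b)$ form a $C$-thin set. Then $F$ is $C'$-thin with $C'=C/(1-2^{1-2r})$. Indeed, let $z$ be a median of $f$ on $X$. A pair which does not satisfy $f(a)\le z\le g(b)$ has both values below $z$ or both values above $z$. Induction on $|X|$ now gives
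\[
 |F\cap(X\times Y)|\le C(|X||Y|)^r+C'(|X|/2)^r(|Y_1|^r+|Y_2|^r)\le C'(|X||Y|)^r,
\]
where $Y_1$ and $Y_2$ are the disjoint sets on which $g<z$ and $g>z$. Applying this once in each coordinate, we get $|E^*|\ll\Gamma^{1/q}(|A||B|)^r$. Hence
\begin{equation}\label{eq:Gamma}
 \Gamma\gg e^{-O(\Pi)}M .
\end{equation}

Take $\theta=1$ for a moment. Then $\Pi\ll1$ by \eqref{eq:conc}, so $M\ll\Gamma\le H$. In view of \eqref{eq:quality}, there is a constant $C_0=C_0(\varepsilon)$ such that
\begin{equation}\label{eq:upper}
 M\le C_0H\qquad\text{for every system.}
\end{equation}

\medskip
Now take $\theta=\varepsilon/(1+\varepsilon)$, and put $K=C_0H/M\ge1$. It remains to bound $\Pi$ in terms of $K$. The primes with $\pi_p<p^{-1+\kappa}$ contribute $O(1)$ to $\Pi$. Let $\mathcal P$ be the finite set of the other primes, and put $(\sigma,\tau)=(a_{\mathcal P},b_{\mathcal P})$. Applying \eqref{eq:upper} to the derived systems and using \eqref{eq:derived}, we find that
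\[
 h(\sigma/\tau)\le K\,\nu_{\sigma\tau}^{-q}\,(\alpha_\sigma\beta_\tau)^{q-1}.
\]
We take logarithms and expectations. By Gibbs' inequality, the expectation of $\log(1/(\alpha_\sigma\beta_\tau))$ is at least $\ent(\sigma,\tau)$. Writing $\Delta_p=v_p(a)-v_p(b)$, we obtain
\begin{equation}\label{eq:entropy}
 \sum_{p\in\mathcal P}\mathbb E|\Delta_p|\log p\le\log K+\ent(\sigma,\tau)
 \le\log K+\sum_{p\in\mathcal P}\ent\bigl(v_p(a),v_p(b)\bigr).
\end{equation}
The pair $(v_p(a),v_p(b))$ is determined by $Z_p$, by $\Delta_p$ and, if $\Delta_p\ne0$, by whether $v_p(a)=k_p$. Gibbs' inequality with weights proportional to $\pi_p^{|d|}$, $d\in\mathbb Z$, gives $\ent(\Delta_p)\le\mathbb E|\Delta_p|\log(1/\pi_p)+O(\pi_p)$. Together with \eqref{eq:entZ}, this shows that for $p\in\mathcal P$
\[
 \ent\bigl(v_p(a),v_p(b)\bigr)\le(1-\kappa)\,\mathbb E|\Delta_p|\log p+O(\pi_p).
\]
Moreover, $\mathbb E|\Delta_p|\ge\pi_p-O(\pi_p^{2r})\ge\pi_p/2$ by \eqref{eq:both} and \eqref{eq:conc}. All primes in $\mathcal P$ exceed the large number $P$, so \eqref{eq:entropy} yields
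\[
 \frac{\kappa\log P}{4}\sum_{p\in\mathcal P}\pi_p\le\log K .
\]
Thus $\Pi\ll1+\log K/\log P$, with a constant independent of $P$. We fix $P=P(\varepsilon)$ so large that \eqref{eq:Gamma} becomes $\Gamma\gg M(M/H)^\theta$.

Finally, put $R=M/H^\theta$. By \eqref{eq:upper} we have $M\gg R^{1/(1-\theta)}$, so \eqref{eq:quality} gives
\[
 \Gamma_0\ge\Gamma\gg RM^\theta\gg R^{1/(1-\theta)}\gg\bigl(M_0/H_0^\theta\bigr)^{1+\varepsilon}=M_0(M_0/H_0)^\varepsilon .
\]
This is \eqref{eq:main}. \qed

\section{Proof of Theorem \ref{thm:runner}}

Besides Theorem \ref{thm:main}, we use two published results.
\begin{enumerate}
\item[(E)] (Erd\H os \cite{erdos}; see also \cite{ford}.) For every $\theta>0$ there is a $\kappa>0$ such that, for all large $y$, the integers with a divisor in $[y,y^{1+3\kappa}]$ have density less than $\theta/2$.
\item[(V)] (Aistleitner, Borda and Hauke \cite{abh}.) Let $\psi:\mathbb N\to[0,1/2]$ have finite support. Let $N_\psi(x)$ be the number of reduced fractions $a/d$ with $|x-a/d|\le\psi(d)/d$, and let $\Psi=\int_0^1N_\psi$. If $\Psi\ge2$, then $\int_0^1(N_\psi-\Psi)^2\ll\Psi^2/\log\Psi$ with an absolute constant.
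\end{enumerate}

Write $\delta=\ML(V)$ and $L=2\delta n\le9/8$. The \emph{arcs} of a speed $v$ are the $v$ closed intervals in $\mathbb R/\mathbb Z$ with centres $a/v$ and radius $\delta/v$. For $W\subset V$, let $U(W)$ be the union of the arcs of the speeds in $W$. Its measure satisfies $|U(W)|\le2\delta|W|$, and $U(V)$ is the whole circle.

Suppose that the theorem fails for some $\eta$. Then there is a sequence of sets $V$, with $n\to\infty$, such that for every fixed $C$ and all large $n$
\begin{equation}\label{eq:hole}
 |U(W)|<1-\eta\qquad\text{whenever } W\subset V\cap\{g,2g,\ldots,Cng\}\text{ for some }g\in\mathbb N.
\end{equation}
We pass to subsequences freely. We first show that each such $W$ is small. We then use Theorem \ref{thm:main} to collect almost all close pairs of speeds into such sets, and finally count pairs of neighbouring arcs.

\subsection*{Independence from a dilated interval}
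Let $W$ be as in \eqref{eq:hole}, with $C$ fixed, and let $G$ be the complement of $U(W)$. For $v\in V$ write $v/g=w/D$ in lowest terms, so that $D\mid g$. Let $V'\subset V$ be a set on which $D+w/n\to\infty$ uniformly. We claim that
\begin{equation}\label{eq:indep}
 |G\cap U(V')|\le2\delta|V'|\,|G|+o(1).
\end{equation}

The set $G$ is the preimage under $t\mapsto gt$ of a union of $O(n^2)$ intervals. So its indicator can be approximated in $L^1$, to any fixed accuracy, by a function $F(gt)$, where $F:\mathbb R/\mathbb Z\to[0,1]$ has Lipschitz constant $O(n^2)$. It thus suffices to prove, for such $F$ and every fixed $\xi>0$, that
\begin{equation}\label{eq:smooth}
 \int_{U(V')}F(gt)\,dt\le2\delta|V'|\int F+O(\xi)+o(1).
\end{equation}
By (V) we have $\int|N_\psi-\Psi|\le\xi\Psi+O_\xi(1)$ for all $\psi$. Hence we can fix $0<\theta<1$ such that
\begin{equation}\label{eq:layers}
 \int XF_1\le\int X\int F_1+3\xi
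\end{equation}
whenever $0\le F_1\le1$, $X=\int_0^\theta N_{\psi_s}\,ds$ and $\int X\le2$. Let $\kappa\le1/3$ be given by (E) for this $\theta$. We may prove \eqref{eq:smooth} separately for three classes of speeds.

\emph{Speeds with $w\ge nD^2$.} Here $v/(gn)\ge\sqrt{w/n}\to\infty$, so the arcs have length $o(1/(gn^2))$. Keep only the longest arc at each centre. Its radius depends only on the reduced denominator of the centre. Replace its indicator by $\theta$ times the indicator of the concentric interval which is $1/\theta$ times as long. This changes the total integral against $F(gt)$ by $o(1)$. The sum of the new functions is $\theta N_\psi$ with $\psi\le\delta/\theta\le1/2$, and its integral is at most $2\delta|V'|$. So \eqref{eq:layers} gives \eqref{eq:smooth}.

\emph{Speeds with $D>n/2$.} The average of the indicator of $U(\{v\})$ over the $g$ solutions $t$ of $gt=x$ is
\[
 f_v(x)=D^{-1}\#\{k\in\mathbb Z:|wx-k|\le\delta D\}.
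\]
Its Fourier expansion gives
\[
 \Bigl|\int f_vF-2\delta\int F\Bigr|\le\frac1D\sum_{j\ne0}\frac{|\widehat F(jw)|}{|j|}.
\]
The sum is $O(1)$, and the terms with $|j|>\xi^{-2}$ contribute $O(\xi)$. For each $j\ne0$ we have $\sum_w|\widehat F(jw)|^2\le1$, so the whole sum is $O(\xi)$ for all but $O_\xi(1)$ values of $w$. The error for $v$ is therefore $O(\xi/n)$, unless $w$ is one of these values and $D\le n/\xi$. Fix such a $w$. In the variable $gwt$, the corresponding arcs have radius at most $1/\xi$, and their centres are integers with a divisor in $(n/2,n/\xi]$. By (E), their union has measure $o(1)$. This proves \eqref{eq:smooth} for the second class.

\emph{Speeds with $w<nD^2$ and $D\le n/2$.} Here the least value $D_0$ of $D$ tends to infinity. Every moment of the function $\sum_{e\mid w}e^{-1/2}$ is bounded on average over $w$. By Markov's inequality, the number of speeds for which this function exceeds $D^{\kappa/4}$ is $\ll_\kappa\sum_{D\ge D_0}nD^{-2}=o(n)$. We discard these speeds. For each remaining speed we discard the arcs with centre $a/v$ and $\gcd(a,w)>D^\kappa$. They form a proportion at most $\sum_{e\mid w,\,e>D^\kappa}1/e\le D^{-\kappa/4}$ of its arcs. Altogether the discarded arcs have measure $o(1)$.

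Among the remaining arcs keep the longest one at each centre. Let $X(x)$ be the average, over the solutions of $gt=x$, of the number of these arcs containing $t$. Then $\int X\le2\delta|V'|$, and we have to bound $\int XF$.

For $d\in\mathbb N$, let $\mathcal D_d$ be the set of pairs $(D,e)$ with $e\le D^\kappa$ for which some remaining speed has the data $(w,D)=(de,D)$. A reduced fraction $b/d$ has the preimages $(b+jd)/(dg)$, $0\le j<g$. Such a point is the centre of a remaining arc of $v$ exactly when $v$ corresponds to a pair $(D,e)\in\mathcal D_d$ with $D\mid b+jd$. In the variable $x$ this arc has radius $\delta D/(de)$. All these $D$ divide $g$ and are coprime to $d$. It follows that
\[
 X(x)=\sum_{b/d\text{ reduced}}h_d\bigl(|x-b/d|\bigr),
\]
where $h_d(y)$ is the density of the integers which are divisible by $D$ for some $(D,e)\in\mathcal D_d$ with $\delta D/(de)\ge y$.

Let $y_d$ be the largest $y$ with $h_d(y)>\theta$, or $0$ if there is none. If $y_d>0$, put $Y=\max(D_0,dy_d/\delta)$. All the $D$ counted in $h_d(y_d)$ are at least $Y$. By (E), the reciprocals of those exceeding $Y^{1+3\kappa}$ sum to at least $\theta/2$. Since $1/e\ge D^{1-\kappa}/D$, we get
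\[
 \sum_{(D,e)\in\mathcal D_d}\frac1e\ge\frac\theta2\,Y^{(1+3\kappa)(1-\kappa)}\ge\frac\theta2\,D_0^\kappa\,\frac{dy_d}{\delta}.
\]
Using $\sum_{d\mid w}\varphi(d)=w$, we conclude that
\[
 \sum_d\varphi(d)y_d\le\frac{2\delta}{\theta D_0^\kappa}\sum_d\sum_{(D,e)\in\mathcal D_d}\frac{\varphi(d)}{de}\le\frac{2\delta|V'|}{\theta D_0^\kappa}=o(1).
\]
So replacing each $h_d$ by $\min(h_d,\theta)$ changes $X$ by $o(1)$ in $L^1$. The new function equals $\int_0^\theta N_{\psi_s}\,ds$ almost everywhere, where $\psi_s(d)/d$ is the length of $\{y>0:h_d(y)>s\}$. As $\psi_s\le\delta n/2<1/2$, we may apply \eqref{eq:layers}. This completes the proof of \eqref{eq:smooth} and of \eqref{eq:indep}.

\subsection*{Decomposing the set of speeds}
Fix a small $\zeta>0$, and define close pairs with $H_1=H_2=n/\zeta$. Start with $R=V$. As long as $R\times V$ contains at least $\zeta n^2$ close pairs, Theorem \ref{thm:main} gives admissible boxes whose product contains $\gg_\zeta n^2$ of them. Both boxes then have $\gg_\zeta n$ elements, so $S_1T_1\ll_\zeta n$. We remove $R\cap Q_1$ from $R$. After $O_\zeta(1)$ steps, $R\times V$ has fewer than $\zeta n^2$ close pairs. Each removed part has $\gg_\zeta n$ elements and lies in a box $Q(N;S,T)$ with $ST\ll_\zeta n$. We may assume that for each part $T$ is either bounded or tends to infinity.

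If $T\to\infty$, then the arcs of the part have a union of measure $o(1)$. Indeed, for fixed $\xi>0$ there are only $O_\zeta(\xi n)$ speeds $Ns/l$ with $l\le\xi T$. For fixed $s$, consider the arcs of the other speeds $Ns/l$ in the variable $Nst$. They have radius at most $\delta T$, and their centres are integers with a divisor in $(\xi T,T]$. By (E), their union has measure $o(\delta T)$, and we sum this over $s\le S$.

If $T$ is bounded, then the part lies in $\gamma\cdot\{1,\ldots,O_\zeta(n)\}$ for a rational $\gamma$. We may assume that the ratio of any two of these $\gamma$ is either constant or has $\num\cdot\den\to\infty$. Choose representatives $\gamma_1,\ldots,\gamma_k$ of the classes with constant ratios, and put
\[
 W_i(m)=V\cap\frac{\gamma_i}{m!}\cdot\{1,2,\ldots,m\cdot m!\cdot n\}.
\]
These sets increase with $m$, and we may assume that $|W_i(m)|/n$ converges for each $m$. For fixed $m$ and $i\ne j$ we have $|W_i(m)\cap W_j(m)|=o(n)$. So we can choose a fixed large $m$, and then $m_n\to\infty$ slowly, with the following properties. The sets $W_i(m)$ together contain all parts with bounded $T$, and the sets
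\[
 W_i(m_n)\setminus W_i(m)\quad\text{and}\quad W_i(m_n)\cap W_j(m_n)\quad(i\ne j)
\]
have at most $\zeta n$ elements in total. Let $V_0$ consist of these elements and of the parts with $T\to\infty$. Then $|U(V_0)|\le2\zeta$ for large $n$. The set $V^*=V\setminus V_0$ is the disjoint union of the sets $W_i=W_i(m)\setminus V_0$ and a subset of $R$.

Let $g_i$ be the greatest common divisor of $W_i(m)$. This set has $\gg_\zeta n$ elements, so $g_i/\gamma_i$ has bounded numerator and denominator. Hence \eqref{eq:hole} applies to $W_i$. The set $V'=V^*\setminus W_i$ is disjoint from $W_i(m_n)$, so \eqref{eq:indep} applies to it with $g=g_i$. The complement $G$ of $U(W_i)$ is covered by $U(V_0)$ and $U(V')$. Therefore $|G|\le2\zeta+(L-2\delta|W_i|)|G|+o(1)$. Since $|G|>\eta$, we get for large $n$
\begin{equation}\label{eq:small}
 2\delta|W_i|\le\frac18+\frac{3\zeta}{\eta}.
\end{equation}

For $i\ne j$, the set $W_i\times W_j$ contains only $o(n^2)$ close pairs. To see this, write $g_i/g_j=a/b$ in lowest terms, so that $ab\to\infty$. If $(g_ix,g_jy)$ is close, then
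\[
 \gcd(a,y)\gcd(b,x)\gcd(x,y)\ge\gcd(ax,by)\ge\zeta\sqrt{abxy}/n .
\]
Here $x$ and $y$ range up to $O(n)$. All but $O(\xi n^2)$ such pairs satisfy $x,y\ge\xi n$ and $\gcd(x,y)\le1/\xi$. The mean of $\gcd(a,y)\gcd(b,x)$ is at most the number of divisors of $ab$, which is $o(\sqrt{ab})$. The assertion follows from Markov's inequality. Consequently, all but $3\zeta n^2$ of the close pairs in $V^*\times V^*$ lie in one of the sets $W_i\times W_i$.

\subsection*{Counting pairs of arcs}
For $s>0$ and $v\in V^*$, put $e_v=\min(2\delta/v,s)$ and $A_v=ve_v\le2\delta$. Since $2\delta|V^*|\ge|U(V^*)|\ge1-2\zeta$, we can choose $s$ such that $\sum_vA_v=3/8$. For an arc $I=[x,y]$ of $v$, put
\[
 I^0=[x,x+e_v],\qquad I^-=(y-e_v,y),\qquad I^+=(y,y+e_v).
\]
Let $\mathcal I$ be a minimal family of arcs of $V^*$ with union $U(V^*)$. No point lies in three of its arcs, and no two of its arcs are concentric.

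Let $I\in\mathcal I$ be an arc of $v$, and let $t\in I^-$. For the point $t+e_v\in I^+$ there are three possibilities. It may lie outside $U(V^*)$. It may lie in $J^0$ for some $J\in\mathcal I$. Or it lies in an arc $J\in\mathcal I$, at distance more than $s$ from its left end.

Let $f$ be the uncentred Hardy--Littlewood maximal function of the indicator of the complement of $U(V^*)$. The first case occurs on a subset of $I^-$ of measure at most $3\int_If$. Summed over $I$, this is at most $6\int f\ll\sqrt\zeta$, by the $L^2$ maximal inequality. In the third case $t\in I\cap J$, and $I$ ends before $J$. Summed over $I$, this case has measure at most $\sum_{I\in\mathcal I}|I|-|U(V^*)|$. For the arcs outside $\mathcal I$ we simply use $|I^-|\le|I|$. The lengths of all the $I^-$ add up to $3/8$, so
\begin{equation}\label{eq:count}
 \frac38\le L-1+\Sigma+O(\sqrt\zeta),
\end{equation}
where $\Sigma$ is the sum of $|I^+\cap J^0|$ over all pairs of non-concentric arcs $I,J$ of $V^*$.

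Consider the contribution to $\Sigma$ of the arcs $I$ of $u$ and $J$ of $v$, and write $u/v=u'/v'$ in lowest terms. The differences of their centres are the multiples of $1/\lcm(u,v)$, each occurring $\gcd(u,v)$ times. As a function of this difference, $|I^+\cap J^0|$ is unimodal, with integral $e_ue_v$ and maximum $\min(e_u,e_v)$. The contribution is therefore at most
\[
 A_uA_v+\min(A_u/u',A_v/v').
\]
If $(u,v)$ is not close, then the minimum is at most $2\delta\zeta/n$. In every case, $I^+$ can meet $J^0$ only if the centres are within $3\delta/u+\delta/v$ of each other. As the centres are distinct, the contribution vanishes unless $\delta(u'+3v')\ge1$. In that case
\[
 \min(A_u/u',A_v/v')\le\frac{A_u+3A_v}{u'+3v'}\le\delta(A_u+3A_v)\le8\delta^2 .
\]
Summing over $u$ and $v$ and using \eqref{eq:small}, we obtain
\[
 \Sigma\le\frac9{64}+\sum_{i=1}^k4\delta|W_i|\sum_{v\in W_i}A_v+O(\zeta)\le\frac9{64}+\frac3{32}+O(\zeta/\eta).
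\]
With $L-1\le1/8$, inequality \eqref{eq:count} now reads
\[
 \frac{24}{64}\le\frac{23}{64}+O\bigl(\sqrt\zeta+\zeta/\eta\bigr),
\]
with an absolute implied constant. This is false for small $\zeta$, which proves the first assertion of Theorem \ref{thm:runner}. The second follows from $1-\eta\le|U(W)|\le2\delta|W|$. \qed

\begin{thebibliography}{10}

\bibitem{abh} C. Aistleitner, B. Borda and M. Hauke, \emph{On the metric theory of approximations by reduced fractions: a quantitative Koukoulopoulos--Maynard theorem}, Compos. Math. \textbf{159} (2023), 207--231.

\bibitem{bedert} B. Bedert, \emph{Riesz products and the Lonely Runner Conjecture: a wider gap of loneliness}, preprint (2025).

\bibitem{cusick} T. W. Cusick, \emph{View-obstruction problems}, Aequationes Math. \textbf{9} (1973), 165--170.

\bibitem{erdos} P. Erd\H os, \emph{A generalization of a theorem of Besicovitch}, J. London Math. Soc. \textbf{11} (1936), 92--98.

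\bibitem{ford} K. Ford, \emph{The distribution of integers with a divisor in a given interval}, Ann. of Math. (2) \textbf{168} (2008), 367--433.

\bibitem{gw} B. Green and A. Walker, \emph{Extremal problems for GCDs}, Combin. Probab. Comput. \textbf{30} (2021), 922--929.

\bibitem{km} D. Koukoulopoulos and J. Maynard, \emph{On the Duffin--Schaeffer conjecture}, Ann. of Math. (2) \textbf{192} (2020), 251--307.

\bibitem{kmy} D. Koukoulopoulos, J. Maynard and D. Yang, \emph{An almost sharp quantitative version of the Duffin--Schaeffer conjecture}, Duke Math. J. \textbf{174} (2025).

\bibitem{tao} T. Tao, \emph{Some remarks on the lonely runner conjecture}, Contrib. Discrete Math. \textbf{13} (2018), no.~2, 1--31.

\bibitem{wills} J. M. Wills, \emph{Zwei S\"atze \"uber inhomogene diophantische Approximation von Irrationalzahlen}, Monatsh. Math. \textbf{71} (1967), 263--269.

\end{thebibliography}

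\end{document}
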